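\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\normal}{\mathcal{N}}
\newcommand{\order}{\mathcal{O}}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\expit}{expit}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\var}{var}

\title{Posterior sampling in nearly linear time for generalized
linear models and non-Gaussian spatial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Multi-resolution representations turn a Gaussian process into a regression
with a sparse design matrix. We show that sparsity suffices for fast and
accurate posterior sampling with non-Gaussian data. For Bayesian logistic
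regression with $n$ observations and any design, a draw within
Kullback--Leibler divergence $\varepsilon$ of the posterior costs as much as
$\order(\log^2(n/\varepsilon))$ passes over the nonzero entries of the design,
provided the linear predictors have prior variances and posterior means of
size $\order(\log n)$. Neither the dimension nor the condition number enters
the number of passes. We extend the result to Poisson regression and to every
log-concave likelihood combined with a nugget. As a consequence, for data from
the model, the posterior of a Mat\'ern process of any smoothness, observed at
arbitrary locations, can be sampled in $n\,\mathrm{polylog}(n/\varepsilon)$
time.
\end{abstract}

\subsection*{Keywords}
Basis functions; Gaussian process; Hamiltonian Monte Carlo; logistic
regression; mixing time; sparsity.

\section{Introduction}

Binary, count, and censored spatial data are commonly modeled through a latent
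Gaussian process (GP), following Diggle et al.\ (1998). When the sample size
$n$ is large, such models pose two difficulties: the prior covariance matrix
is dense, and the posterior is high-dimensional and has no closed form.

Much is known about the first difficulty. The multi-resolution approximation
($M$-RA) of Katzfuss (2017) and Katzfuss and Gong (2020) expands the GP in
basis functions, only a few of which are nonzero at any location. Sparse
inverse Cholesky factors have error bounds for Green's functions of elliptic
operators (Sch\"afer et al., 2021). Katzfuss and Gong leave non-Gaussian data,
and control of the approximation error, to later work. The scalable methods
available for such data use Laplace, variational, or nearest-neighbor
approximations of the posterior (e.g., Rue et al., 2009; Zilber and Katzfuss,
2021; Cao and Katzfuss, 2024; Wiemann and Katzfuss, 2026). They are not known
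to reach a prescribed accuracy at nearly linear cost.

Markov chain Monte Carlo can reach any accuracy, but its known cost is far
from linear. For a design matrix $B$ and standard normal weights, general
bounds depend on the condition number $\kappa=1+\lambda_{\max}(B^\top B)$,
which is of order $n$ for spatial data on a fixed region. The bounds for Gibbs
samplers require about $\kappa$ sweeps (Ascolani et al., 2024; Ascolani and
Zanella, 2025). For gradient-based samplers, the dependence on the dimension
has been reduced to its fifth root (Chen et al., 2026), and to a subpolynomial
factor if only queries are counted (OpenAI, 2026), but these results do not
remove the dependence on $\kappa$. Other guarantees give polynomial cost
(Altmeyer, 2022; Nickl and Wang, 2024), impose assumptions on the design (Chak
and Zanella, 2025), or treat Gaussian posteriors (Kazashi et al., 2024). In
contrast, the posterior \emph{mode} can be found in a logarithmic number of
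passes whenever the rows of $B$ have bounded norm (Shalev-Shwartz and Zhang,
2013).

We propose a sampler that closes this gap between sampling and optimization
whenever the fitted linear predictors are of moderate size. It runs
Hamiltonian dynamics in which each fitted probability is replaced by a stored
random bit. A rule for flipping the bits cancels the resulting error, and each
event reads a single row of $B$. We prove that every round reduces the
Kullback--Leibler (KL) divergence from the posterior by a constant factor, up
to a negligible additive term, starting from the prior.

Several ingredients have predecessors. Exponential durations are those of
randomized Hamiltonian Monte Carlo (Bou-Rabee and Sanz-Serna, 2017). Events
that read one observation, at a rate equal to the positive part of an energy
derivative, appear in piecewise deterministic samplers (Bouchard-C\^ot\'e et
al., 2018; Bierkens et al., 2019); there the events change the velocity,
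whereas our flips change the force. Storing one number per observation is
borrowed from dual coordinate methods. Our analysis pairs the velocity with an
optimal transport map, an idea used by Lu (2026) for underdamped Langevin
dynamics; see also Monmarch\'e and Wang (2026).

Relative to this literature, our contributions are the sampler, its
contraction theorem, and a reduction of other likelihoods to the logistic one.
We know of no earlier nearly linear bound for logistic regression with an
arbitrary design. For the $M$-RA-block, the results give non-Gaussian
inference under any covariance function. For Mat\'ern covariances, they give
guarantees relative to the posterior under the original GP.

Section~\ref{sec:sampler} defines the sampler and states the contraction
theorem. Section~\ref{sec:inference} derives the computational complexity for
regression models, and Section~\ref{sec:spatial} applies it to spatial data.
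Section~\ref{sec:conclusions} discusses limitations. The proofs are collected
in Appendix~\ref{app:proofs}.

\section{A sampler for basis-function models}\label{sec:sampler}

\subsection{The true posterior}

Let $\eta\sim\normal_r(0,I)$ be a vector of weights, and let
$y_i=b_i^\top\eta$, where $b_i^\top$ is row $i$ of an $n\times r$ matrix $B$.
The data $z_1,\ldots,z_n$ are independent given $\eta$, and $z_i$ has a convex
negative log-likelihood $\ell_i(y_i)$. The posterior is
\begin{equation}\label{eq:post}
 \pi(\eta)\propto\exp\Big\{-\tfrac12\|\eta\|^2-\sum_{i=1}^n
 \ell_i(b_i^\top\eta)\Big\}.
\end{equation}
We write $\rho_i=\|b_i\|$ for the prior standard deviation of $y_i$, and
$\bar y_i$ for its posterior mean. The number of nonzero entries is denoted by
$\nnz$. Zero rows and columns can be set aside, so we assume that $\rho_i>0$
and $r\le\nnz(B)$.

Costs are expected numbers of operations on real numbers. Elementary
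functions, rounding, uniform random draws, and evaluations of $\ell_i'$ and
$\ell_i''$ have unit cost.

\subsection{Preliminaries}

We first treat a class of terms that includes the logistic likelihood and from
which other likelihoods can be built. Let $\expit(x)=1/(1+e^{-x})$.

\begin{definition}[Logistic type]\label{def:type}
Fix $K\ge1$. A function $\ell$ is of logistic type if
$\ell'(y)=m\expit(\theta(y))$, where $0<m\le1$ and $\theta$ is continuously
differentiable with $K^{-1}\le\theta'\le K$. Its center is the point $t$ with
$\theta(t)=0$.
\end{definition}

In the rest of this section, the target is $\pi\propto e^{-U}$ with
\begin{equation}\label{eq:U}
 U(\eta)=\tfrac12\|\eta\|^2-f^\top\eta+\sum_{i=1}^n\ell_i(b_i^\top\eta),
\end{equation}
where $f\in\R^r$ and $\ell_i$ is of logistic type with parameters
$m_i,\theta_i,t_i$. Logistic regression is the case $K=m_i=1$,
$\theta_i(y)=y$, and $f=\sum_i z_ib_i$.

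\subsection{The sampler}

The state consists of $\eta$, a velocity $v\in\R^r$, and bits
$g\in\{0,1\}^n$. We use the following functions of the current state:
\[
 y_i=b_i^\top\eta,\qquad u_i=b_i^\top v,\qquad
 p_i=\expit(\theta_i(y_i)),\qquad c_i=m_i+\theta_i'(y_i).
\]

\begin{definition}[One round]\label{def:round}
Fix speed limits $V_i\ge\rho_i$, and put $\beta=4K+8$. Given $\eta$:
\begin{enumerate}
\item Independently draw $v\sim\normal_r(0,I)$, bits
$g_i\sim\mathrm{Bernoulli}(p_i)$, and a duration $\tau\sim\mathrm{Exp}(1)$.
\item Until time $\tau$, follow
\begin{equation}\label{eq:flow}
 \dot\eta=v,\qquad \dot v=-\eta+f-\sum_i m_ig_ib_i,
\end{equation}
with two kinds of jumps for each $i$.

\emph{Flips.} While $|u_i|\le V_i$, change $g_i$ to $1-g_i$ at rate
$c_i\,[u_i(p_i-g_i)]_+$.

\emph{Brakes.} While $|u_i|>V_i$, at rate $\beta\rho_i^2|p_i-g_i|/|u_i|$,
replace the coordinate of $v$ along the unit vector $b_i/\rho_i$ by a new
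standard normal variable.
\item Return the value of $\eta$ at time $\tau$.
\end{enumerate}
\end{definition}

In logistic regression, $g$ is a replicated dataset and the force is
$-\eta+B^\top(z-g)$. Flips cancel exactly the error made by using $g_i$ in
place of $p_i$. They are switched off above the speed limit, so that all rates
have known bounds. This creates an error far from equilibrium, which the
brakes more than offset. In equilibrium, speeds above the limit are very rare.

\subsection{Properties of the sampler}

Write $\mu P$ for the law of the output of one round whose input has law
$\mu$, and let $G=\|f\|+\sum_i\rho_i$.

\begin{theorem}[Contraction]\label{thm:contraction}
Let $L\ge\log(4n)$ and $V_i\ge2\rho_i\sqrt L+2L$, and put
$Q=1+\max_i|\bar y_i-t_i|/V_i$. There is a constant $C$, depending only on
$K$, such that for every law $\mu$,
\begin{equation}\label{eq:onestep}
 \KL(\mu P\,\|\,\pi)\le\Big(1-\frac1{CQ}\Big)\KL(\mu\,\|\,\pi)+C(n+G)e^{-L}.
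\end{equation}
After $k$ rounds started from $\normal_r(0,I)$, the KL divergence from $\pi$
is at most
\[
 \tfrac12G^2e^{-k/(CQ)}+C^2Q\,(n+G)e^{-L}.
\]
\end{theorem}

The theorem places no condition on $B$. Running the sampler does not require
the posterior means $\bar y_i$; they only affect the number of rounds needed.

The reason for the absence of $\kappa$ can be seen in the logistic case. For
$\ell(y)=\log(1+e^y)$ and $p=\ell'(y)$, every random bit $g$ and every
displacement $\Delta$ satisfy
\[
 \Delta\,(Eg-p)\le \KL\big(\mathrm{law}(g)\,\|\,\mathrm{Bernoulli}(p)\big)
 +\big\{\ell(y+\Delta)-\ell(y)-p\Delta\big\}.
\]
The left side is the work done by the error in one observation's force. The
first term on the right is removed when the bit is redrawn, and the second is
supplied by the convexity of that observation's own likelihood. Hence the
errors never have to be added up through a matrix norm.

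\section{Inference}\label{sec:inference}

\subsection{Computational complexity}

\begin{prop}[Cost of a round]\label{prop:cost}
If all $V_i\ge1$, one round can be simulated exactly at cost
$\order\big(K\sum_iV_i\nnz(b_i)\big)$, using $\order(\nnz(B))$ memory.
\end{prop}

No matrix is factorized and no linear system is solved.

\subsection{Logistic regression}

\begin{theorem}[Logistic regression]\label{thm:logistic}
Let $P(z_i=1\mid\eta)=\expit(b_i^\top\eta)$, let $0<\varepsilon\le1/4$, and
put $L=\log\{(n+\sum_i\rho_i)/\varepsilon\}$. Given numbers
$R_i\ge|\bar y_i|$, a draw from a law $\mu$ with
$\KL(\mu\,\|\,\pi)\le\varepsilon$ can be generated at cost
\[
 \order\Big(L\sum_{i=1}^n\big(R_i+\rho_i\sqrt L+L\big)\nnz(b_i)\Big).
\]
If the weights and data are drawn from the model, then
$R_i=\rho_i\sqrt{2\log(2n/\delta)}$ is a valid choice with probability at
least $1-\delta$. The choice $R_i=\rho_i\{2\sum_j(1+\rho_j)\}^{1/2}$ is valid
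for every dataset.
\end{theorem}

If $R_i$ and $\rho_i^2$ are $\order(\log n)$, the cost is
$\order(\nnz(B)\log^2(n/\varepsilon))$, within two logarithmic factors of the
cost of reading the design. This condition on $R_i$ allows fitted odds as
extreme as any fixed power of $n$, and it does not assume that the model is
correct. For data from the model and general $\rho_i$, the sampler reads
$n+\sum_i\rho_i$ rows up to logarithmic factors. This matches the bound for
finding the mode by accelerated dual coordinate descent (Allen-Zhu et al.,
2016).

\subsection{Other likelihoods}

A general likelihood only needs to be regular where the posterior has its
mass.

\begin{definition}[Windows]\label{def:windows}
Let the $\ell_i$ in \eqref{eq:post} be finite and convex, and let
$0<\varepsilon\le1/10$. Numbers $a_i>0$ and compact intervals $I_i$ of lengths
$w_i\ge2/a_i$ form $\varepsilon$-windows if:
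\begin{enumerate}
\item[(i)] on $I_i$, the function $\ell_i$ is $C^3$, with $\ell_i''\le a_i^2$
and $|\ell_i'''|\le a_i\{\ell_i''+\varepsilon/(nw_i^2)\}$;
\item[(ii)] with posterior probability at least
$1-\varepsilon/(1+\max_ia_i\rho_i)^2$, every $y_i$ lies in $I_i$, at distance
at least $1/a_i$ from both ends.
\end{enumerate}
For such windows, put $N=n+\sum_i(a_i+w_i+\rho_i+|\ell_i'(\min I_i)|)$ and
$L=\log(N/\varepsilon)$.
\end{definition}

\begin{theorem}[General likelihoods]\label{thm:general}
Given $\varepsilon$-windows, a draw within total variation distance
$5\varepsilon$ of \eqref{eq:post} can be generated at cost
$\order\big(L^2\sum_ia_i^2w_i(w_i+\rho_i)\nnz(b_i)\big)$.
\end{theorem}

The proof writes $\ell_i$ on $I_i$ as a sum of terms of logistic type and
samples the resulting surrogate posterior. Surrogates that agree with a
likelihood on a set of high posterior probability were also used by Nickl and
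Wang (2024).

The binomial likelihood with logit link, and the Poisson, negative binomial,
and gamma likelihoods with log link, all satisfy $|\ell'''|\le\ell''$. For
them, condition (i) holds with $a_i^2=\max(1,\max_{I_i}\ell_i'')$. If the
latent process has a nugget, log-concavity alone is enough:

\begin{prop}[Nugget]\label{prop:nugget}
Let $\ell_0:\R\to\R\cup\{+\infty\}$ be convex and finite on some open
interval. Let $\ell(y)=-\log Ee^{-\ell_0(y+\sigma_0Z)}$, where $\sigma_0>0$
and $Z\sim\normal(0,1)$. Then $0\le\ell''\le\sigma_0^{-2}$, and for an
absolute constant $C$ and every $J\ge1$,
\[
 |\ell'''|\le CJ\sigma_0^{-1}\big(\ell''+\sigma_0^{-2}e^{-J}\big).
\]
\end{prop}

Thus (i) holds with $a_i$ equal to $\sigma_0^{-1}$ times a logarithmic factor.
This covers probit, ordinal probit, and censored Gaussian data, as well as
Laplace or quantile likelihoods with a nugget. In these examples, $\ell'$ and
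$\ell''$ are explicit in terms of the normal distribution function.

\section{Application to spatial data}\label{sec:spatial}

\subsection{The $M$-RA-block}

Consider the $M$-RA-block of an arbitrary covariance function $C_0$, with
resolutions $0,\ldots,M$ and at most $r_0$ knots per region. Its weights have
a block-diagonal prior precision matrix, with one block per region (Katzfuss
and Gong, 2020). After standardizing the weights within each block, the model
has the form \eqref{eq:post}, with $\nnz(b_i)\le(M+1)r_0$ and
$\rho_i^2\le C_0(s_i,s_i)$ at location $s_i$.

Theorems~\ref{thm:logistic} and~\ref{thm:general} therefore apply. For
instance, take binary data with bounded prior variances and
$|\bar y_i|=\order(\log n)$. Once the standardized basis has been computed, a
posterior draw costs $\order(nMr_0\log^2(n/\varepsilon))$.

\subsection{The Mat\'ern process}

To approach the posterior under the original GP, we use a multi-resolution
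basis with a provable error. It discretizes a process convolution (cf.\
Higdon, 1998) at each scale. Let $C_0$ be a Mat\'ern covariance function on
$\R^d$ with variance $\sigma^2$, smoothness $\nu>0$, and any range. Constants
in this subsection depend only on $d$ and $\nu$, unless stated otherwise.

\begin{prop}[Sparse basis]\label{prop:basis}
For every $J\ge1$, there is an explicit family of basis functions $b(\cdot)$
such that, for all $s,s'\in\R^d$,
\[
 \nnz(b(s))\le CJ^{d+2},\qquad
 |C_0(s,s')-b(s)^\top b(s')|\le C\sigma^2e^{-J}.
\]
\end{prop}

\begin{theorem}[Mat\'ern posterior]\label{thm:matern}
Let $y_i=y(s_i)$, where $y(\cdot)\sim GP(0,C_0)$ and
$s_1,\ldots,s_n\in\R^d$ are arbitrary. Given $\varepsilon$-windows for the
exact posterior, with $\rho_i=\sigma$, a vector $\hat y$ can be generated at
cost
\[
 \order\Big(L^{d+4}\sum_ia_i^2w_i(w_i+\sigma)\Big)
\]
that can be coupled with an exact posterior draw $y=(y_1,\ldots,y_n)$ so that
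$P(\|\hat y-y\|>\varepsilon)\le6\varepsilon$.
\end{theorem}

\begin{corollary}[Data from the model]\label{cor:model}
Fix $d$, $\nu$, $\sigma$, and $\sigma_0>0$, and let
$\varepsilon,\delta\in(0,1/10]$. Draw the process from its prior, and draw the
data from (a) the Bernoulli model with logit link, (b) the Poisson model with
log link, or (c) any log-concave likelihood with a nugget of variance
$\sigma_0^2$. With probability at least $1-\delta$ over the data, explicit
$\varepsilon$-windows are available for which the cost in
Theorem~\ref{thm:matern} is $n\log^{\order(1)}(n/(\varepsilon\delta))$. In
case (b), the leading factor $n$ is replaced by $n+\sum_iz_i$, whose mean is
$\order(n)$.
\end{corollary}

The locations may be clustered, lie on satellite tracks, or fill a fixed or a
growing domain. Prediction locations can be included among the $s_i$ without a
likelihood term or a window.

The proof uses the Mat\'ern form only through Proposition~\ref{prop:basis}.
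Sums of covariance functions correspond to concatenated bases, and products to
tensor products of bases. Multiplying by a bounded covariate or deforming the
space preserves sparsity. Hence the same conclusion, with a different power of
the logarithm, holds for models built by a fixed number of these operations.
Examples are models with covariates or spatially varying coefficients, linear
models of coregionalization, and separable space--time models.

\section{Conclusions}\label{sec:conclusions}

For a large class of regression and latent GP models, an accurate posterior
draw costs only a polylogarithmic number of passes over a sparse design
matrix. In particular, a multi-resolution basis can be used for non-Gaussian
inference without any Gaussian approximation of the posterior.

The results have limits. The cost grows with the size of the fitted values or
of the windows. For logistic regression with bounded $\rho_i$ and worst-case
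data, we only obtain $\sqrt n$ passes, up to logarithmic factors. Covariance
parameters are held fixed. Hard constraints without a nugget are not covered,
and neither is the $M$-RA-taper, whose weights cannot be standardized block by
block. The constants are not optimized, and we have not studied rounding
errors or carried out numerical experiments. Sampling the covariance
parameters at a similar cost is the most useful next problem.

\appendix
\section{Proofs}\label{app:proofs}

We use three standard facts.
\begin{enumerate}
\item[(F1)] Let $\pi\propto e^{-U}$ with $U-\|\cdot\|^2/2$ convex. Then
$\var_\pi\phi\le E_\pi\|\nabla\phi\|^2$, and
$\log E_\pi e^{\phi-E_\pi\phi}\le a^2/2$ if $\phi$ is $a$-Lipschitz. Moreover,
$W_2^2(\mu,\pi)\le2\KL(\mu\,\|\,\pi)\le E_\mu\|\nabla\log(d\mu/d\pi)\|^2$,
where $W_2$ is the Wasserstein distance (Bakry et al., 2014).
\item[(F2)] For $\mu$-integrable $\phi$, we have
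$E_\mu\phi\le\KL(\mu\,\|\,\mu')+\log E_{\mu'}e^\phi$. The supremum of
$E_\mu\phi-\log E_{\mu'}e^\phi$ over bounded $\phi$ is $\KL(\mu\,\|\,\mu')$.
\item[(F3)] Let $\mu$ be a density with finite second moment, and let $\mu'$
be a density on a compact convex set $\mathcal K$. There is a convex function
$\varphi:\R^r\to\R$ whose gradient $T$ takes values in $\mathcal K$ and maps
$\mu$ to $\mu'$. If $A$ is the density of the absolutely continuous part of
the Hessian of $\varphi$, then $\mu(\eta)=\mu'(T(\eta))\det A(\eta)$ for
$\mu$-almost every $\eta$ (McCann, 1997; Villani, 2003, Theorems 2.12 and
4.8).
\end{enumerate}

For the proof of Theorem~\ref{thm:contraction}, we may assume that
$\KL(\mu\,\|\,\pi)<\infty$, so that $\mu$ has a finite second moment. Write
$X_t=(\eta_t,v_t,g_t)$ for the state, and $\bar\mu$ for the law of $X_\tau$.
Let $\Pi$ be the law under which $\eta\sim\pi$ and $(v,g)$ is drawn as in step
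1 of Definition~\ref{def:round}. Put
\[
 F_i=\mathbf 1\{|u_i|>V_i\},\qquad
 \mathcal D=\sum_iF_i\,|u_i|\,|p_i-g_i|.
\]
The jump rates are bounded. The norm of $(\eta,v)$ grows at rate at most $G$
between jumps, and at a brake by at most the absolute value of the new normal
variable. Thus functions of quadratic growth are integrable along the process,
and Dynkin's formula applies to them. Because $\tau$ is exponential and
independent of the process, such functions $\phi$ satisfy
\begin{equation}\label{eq:resolvent}
 E\int_0^\tau\phi(X_t)\,dt=E_{\bar\mu}\phi.
\end{equation}

\begin{lemma}[Entropy balance]\label{lem:balance}
With $\delta_0=\sqrt2\,\beta Ge^{-L}$, we have
$\KL(\bar\mu\,\|\,\Pi)+E_{\bar\mu}\mathcal D\le\KL(\mu\,\|\,\pi)+\delta_0$.
\end{lemma}

\begin{proof}
Let $q_i=p_i^{g_i}(1-p_i)^{1-g_i}$. The density of $\Pi$ is proportional to
$e^{-\mathcal H}$, where $\mathcal H=U+\|v\|^2/2-\sum_i\log q_i$. The flow
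\eqref{eq:flow} preserves volume. Along it, $U+\|v\|^2/2$ has derivative
$\sum_im_iu_i(p_i-g_i)$, and $\log q_i$ has derivative
$\theta_i'(y_i)u_i(g_i-p_i)$. Hence
\[
 \frac{d\mathcal H}{dt}=\sum_ie_i,\qquad e_i=c_iu_i(p_i-g_i).
\]
Give each path the weight $M_t$ defined by
\[
 \log M_t=\sum_{\text{brakes up to time }t}\frac{u_i^2}{4\rho_i^2}
 -\int_0^t\sum_iF_ie_i\,ds,
\]
where, in the first sum, $i$ is the index of the brake and $u_i$ is evaluated
just before it. We claim that, for the process started from $\Pi$,
\begin{equation}\label{eq:subinv}
 E_\Pi[M_t\,\psi(X_t)]\le e^{\delta_0t}E_\Pi\psi
 \qquad\text{for all }\psi\ge0.
\end{equation}
To see this, put $h=\sum_i(1-F_i)[-e_i]_+$, and take all densities relative to
$\Pi$.

First, consider a stretch without jumps. Along the flow, the weighted density
is multiplied by the exponential of the time integral of
$\sum_ie_i-\sum_iF_ie_i-(\text{total jump rate})$. The flip rates sum to
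$\sum_i(1-F_i)[e_i]_+$, so this integrand is at most $-h$.

Second, the product $q_i(p_i-g_i)$ equals $p_i(1-p_i)$ for $g_i=0$ and
$-p_i(1-p_i)$ for $g_i=1$, and a flip leaves $c_i,u_i,F_i$ unchanged. Thus,
under $\Pi$, flips of bit $i$ arrive at a state with density
$(1-F_i)[-e_i]_+$. The total over $i$ is $h$.

Third, brake $i$ has rate at most $\beta\rho_i$, and it redraws one coordinate
of $v$ from its law under $\Pi$. Including the weight, such brakes arrive with
density at most
\[
 \beta\rho_i\,E\big[e^{Z^2/4};\,|Z|>V_i/\rho_i\big]\le\sqrt2\,\beta\rho_ie^{-L},
 \qquad Z\sim\normal(0,1).
\]
The total over $i$ is at most $\delta_0$.

Now suppose that paths with at most $k$ jumps contribute a weighted density of
at most $e^{\delta_0s}$ at every time $s$. This holds for $k=0$. Split paths
with at most $k+1$ jumps at their last jump, if any. At the endpoint of a flow
line $(x_s)_{s\le t}$, their weighted density is at most
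\[
 e^{-\int_0^th(x_{s'})ds'}+\int_0^te^{\delta_0s}\{h(x_s)+\delta_0\}\,
 e^{-\int_s^th(x_{s'})ds'}\,ds=e^{\delta_0t}.
\]
Induction and monotone convergence give \eqref{eq:subinv}.

The joint laws of the path and $\tau$, started from $\eta\sim\mu$ and from
$\eta\sim\pi$, have KL divergence $\KL(\mu\,\|\,\pi)$. By (F2) and
\eqref{eq:subinv}, every bounded $\phi$ satisfies
\[
 E\big[\phi(X_\tau)+\log M_\tau-\delta_0\tau\big]
 \le\KL(\mu\,\|\,\pi)+\log E_\Pi e^\phi.
\]
Replace the sum over brakes by its compensator and use \eqref{eq:resolvent}.
Because $\beta/4\ge c_i+1$,
\[
 E\log M_\tau=E_{\bar\mu}\sum_iF_i\Big\{\frac\beta4|u_i|\,|p_i-g_i|-e_i\Big\}
 \ge E_{\bar\mu}\mathcal D.
\]
Taking the supremum over $\phi$ completes the proof.
\end{proof}

Let $H_\eta=\KL(\mu P\,\|\,\pi)$. Under $\bar\mu$, let $H_v$ be the expected
KL divergence of the law of $v$ given $\eta$ from $\normal_r(0,I)$, and let
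$H_i$ be that of the law of $g_i$ given $\eta$ from $\mathrm{Bernoulli}(p_i)$.
Since $\Pi$ is a product measure given $\eta$,
\begin{equation}\label{eq:chain}
 H_\eta+H_v+\sum_iH_i\le\KL(\bar\mu\,\|\,\Pi).
\end{equation}
All these quantities are finite by Lemma~\ref{lem:balance}.

\begin{lemma}[Control of the weights by the auxiliary variables]\label{lem:transfer}
For a constant $C_1\ge1$ depending only on $K$,
\[
 H_\eta\le C_1Q\Big(H_v+\sum_iH_i+E_{\bar\mu}\mathcal D\Big)+C_1ne^{-L}.
\]
\end{lemma}

\begin{proof}
Unmarked expectations are under $\bar\mu$.

\emph{Step 1: transport to the posterior.} By (F1),
$\pi(|y_i-\bar y_i|>V_i)\le2e^{-2L}$. Intersecting these slabs with a large
ball gives a compact convex set $\mathcal K$ with
$\pi(\mathcal K)\ge1-2ne^{-L}$, on which $|y_i-t_i|\le QV_i$ for all $i$. Let
$T$ and $A$ be given by (F3) for the transport from $\mu P$ to
$\pi(\cdot\mid\mathcal K)$. Put
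\[
 \xi=T(\eta)-\eta,\qquad\Delta_i=b_i^\top\xi,\qquad
 D_i=\ell_i(y_i+\Delta_i)-\ell_i(y_i)-\ell_i'(y_i)\Delta_i.
\]
Then $U(T(\eta))-U(\eta)=\nabla U^\top\xi+\|\xi\|^2/2+\sum_iD_i$. Taking
logarithms in (F3), and using $-\log\pi(\mathcal K)\le4ne^{-L}$, we obtain
\begin{equation}\label{eq:MA}
 H_\eta\le E\Big[\log\det A-\nabla U^\top\xi-\tfrac12\|\xi\|^2-\sum_iD_i\Big]
 +4ne^{-L}.
\end{equation}

\emph{Step 2: balance of forces.} Suppose for the moment that $T$ is smooth
with bounded derivative, and apply Dynkin's formula to $v^\top\xi$. Its
initial mean is zero, because $v$ starts centered and independent of $\eta$.
Flips do not change it. Brake $i$ changes it by $-u_i\Delta_i/\rho_i^2$ on
average. Between jumps, $\dot v=-\nabla U+\sum_im_i(p_i-g_i)b_i$. By
\eqref{eq:resolvent},
\[
 E[v^\top\xi]=E\Big[v^\top(\nabla T-I)v-\nabla U^\top\xi
 +\sum_i\big\{m_i(p_i-g_i)-\beta F_i|p_i-g_i|\sgn(u_i)\big\}\Delta_i\Big].
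\]
In general, apply this identity to mollifications $T_k$ of $T$. They are
uniformly bounded and converge to $T$ almost everywhere. Also, $\nabla T_k$
dominates the mollification of $A$, which is positive semidefinite and
converges to $A$ almost everywhere. The law $\mu P$ has a density. Fatou's
lemma for $v^\top\nabla T_kv$, and dominated convergence for the other terms,
therefore give
\begin{equation}\label{eq:forces}
 E\big[v^\top(A-I)v-\nabla U^\top\xi\big]
 \le E[v^\top\xi]+\sum_iE[m_i(g_i-p_i)\Delta_i]+\beta S,
\end{equation}
where $S=\sum_iE[F_i|p_i-g_i|\,|\Delta_i|]$.

\emph{Step 3: velocities and bits.} We apply (F2) conditionally on $\eta$. The
matrix $A$ is positive definite almost surely. For standard normal $v$, the
exponential of $v^\top(I-A)v/2$ has mean $(\det A)^{-1/2}$, and that of
$v^\top\xi$ has mean $e^{\|\xi\|^2/2}$. Hence
\begin{equation}\label{eq:vel}
 E\log\det A\le2H_v+E[v^\top(A-I)v],\qquad
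 E[v^\top\xi]\le H_v+\tfrac12E\|\xi\|^2.
\end{equation}
Write $\theta_i$ for $\theta_i(y_i)$. For $g_i\sim\mathrm{Bernoulli}(p_i)$,
the logarithm of the mean of $\exp\{(g_i-p_i)\Delta_i/K\}$ is
\[
 \frac1K\int_0^{\Delta_i}\{\expit(\theta_i+x/K)-p_i\}\,dx\le\frac{D_i}{Km_i}.
\]
The inequality holds for either sign of $\Delta_i$, because
$\theta_i'\ge1/K$. As $m_i\le1$, it follows that
\begin{equation}\label{eq:bits}
 E[m_i(g_i-p_i)\Delta_i]\le KH_i+ED_i.
\end{equation}
When we combine \eqref{eq:MA}--\eqref{eq:bits}, the terms $\|\xi\|^2$ and
$D_i$ cancel, leaving
\begin{equation}\label{eq:almost}
 H_\eta\le3H_v+K\sum_iH_i+\beta S+4ne^{-L}.
\end{equation}

\emph{Step 4: brakes.} Since $T(\eta)\in\mathcal K$,
$|y_i-t_i|\le K|\theta_i|$, and $V_i\ge2L$,
\[
 |\Delta_i|\le(Q+K)V_i+K|\theta_i|\,\mathbf 1\{|\theta_i|>2L\}.
\]
The first term contributes at most $(Q+K)E\mathcal D$ to $S$. For the second,
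let $x=|\theta_i|>2L$. Under $\mathrm{Bernoulli}(p_i)$, the less likely value
of $g_i$ has probability at most $e^{-x}$, and the other value has
$|p_i-g_i|\le e^{-x}$. So the mean of $\exp(x|p_i-g_i|/2)$ is at most
$e^{-x/2}+\exp(xe^{-x}/2)\le1+2e^{-x/2}$. By (F2),
\[
 E\big[|p_i-g_i|\,|\theta_i|\,\mathbf 1\{|\theta_i|>2L\}\big]\le2H_i+4e^{-L}.
\]
Thus $S\le(Q+K)E\mathcal D+2K\sum_iH_i+4Kne^{-L}$. Inserting this into
\eqref{eq:almost} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
The two lemmas and \eqref{eq:chain} give
\[
 H_\eta\le C_1Q\{\KL(\mu\,\|\,\pi)+\delta_0-H_\eta\}+C_1ne^{-L}.
\]
Solving for $H_\eta$ yields \eqref{eq:onestep}. Next, $W=U-\|\eta\|^2/2$ is
$G$-Lipschitz. For $\mu=\normal_r(0,I)$, (F1) gives
$\KL(\mu\,\|\,\pi)=\log E_\mu e^{-(W-E_\mu W)}\le G^2/2$. The last assertion
follows by iterating \eqref{eq:onestep}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cost}]
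The jump rate of observation $i$ is at most $\beta V_i$. Generate candidate
times at rate $\beta\sum_iV_i$. Assign each to an index $i$ with probability
proportional to $V_i$, in constant time using an alias table. Accept it with
probability equal to the current jump rate of $i$ divided by $\beta V_i$.

Let $\zeta=f-\sum_im_ig_ib_i$. Between jumps, each pair $(\eta_j-\zeta_j,v_j)$
rotates at unit angular speed. Store $\eta_j,v_j,\zeta_j$ together with the
time of their last update. At a candidate time for $i$, advance only the
coordinates in the support of $b_i$. They determine $y_i$ and $u_i$, and they
are the only coordinates that a jump of $i$ changes. The quantities
$p_i=\ell_i'/m_i$ and $\theta_i'=\ell_i''/\{m_ip_i(1-p_i)\}$ take constant
time. So a candidate costs $\order(\nnz(b_i))$. The start and end of a round
cost $\order(\nnz(B))$, and $E\tau=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:logistic}]
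Here $t_i=0$ and $G\le2\sum_i\rho_i$. Apply Theorem~\ref{thm:contraction} with
$L'=L+C$ for a large constant $C$, and with $V_i=R_i+2\rho_i\sqrt{L'}+2L'$.
Then $Q\le2$, so $\order(L)$ rounds suffice, and Proposition~\ref{prop:cost}
gives the cost.

Under the model, $\bar y_i=E(y_i\mid z)$, so Jensen's inequality gives
$Ee^{x\bar y_i}\le e^{x^2\rho_i^2/2}$ for all $x$. A union bound justifies the
first choice of $R_i$. For arbitrary data, let $W\ge0$ be the total negative
log-likelihood, and let $E_0$ denote the prior mean. By (F1) and Jensen's
inequality,
\[
 \tfrac12\|E_\pi\eta\|^2\le\KL(\pi\,\|\,\normal_r(0,I))
 \le-\log E_0e^{-W}\le E_0W\le\sum_j(1+\rho_j),
\]
which justifies the second choice.
\end{proof}

\begin{lemma}[Decomposition]\label{lem:decomp}
Let $h$ be $C^3$ on $[x_0,x_1]$, with $0<h''\le1$ and $|h'''|\le h''/2$. On
this interval, $h$ is the sum of an affine function with slope
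$h'(x_0)-h''(x_0)$ and at most $x_1-x_0+3$ functions of logistic type with
$K=250$. Their centers lie within $3K$ of $[x_0,x_1]$, and their first two
derivatives can be computed from $\order(1)$ values of $h'$ and $h''$.
\end{lemma}

\begin{proof}
We construct the derivatives $P$ of these functions. Divide $[x_0,x_1]$ into
$\lceil x_1-x_0\rceil$ intervals $[s,t]$ of length at most one. For each, let
$y_*$ be the point of $[s,t]$ nearest to $y$, and set
\[
 P(y)=h'(y_*)-h'(s)+\tfrac12h''(s)e^{-|y-s|}-\tfrac12h''(t)e^{-|y-t|}.
\]
Then $P(-\infty)=0$ and $P(\infty)=m$, where $m=h'(t)-h'(s)\in(0,1]$.
Differentiating separately for $y<s$, $s<y<t$, and $y>t$ shows that $P$ is
$C^1$ with
\[
 P'(y)=\frac12\int_s^te^{-|y-x|}\{h''(x)+\sgn(y-x)h'''(x)\}\,dx.
\]
Add two more functions, $P(y)=\frac12h''(s)\int_{-\infty}^ye^{-|x-s|}dx$ for
$s=x_0$ and $s=x_1$, for which $m=h''(s)$. On $[x_0,x_1]$, the sum of all the
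$P$ telescopes to $h'(y)-h'(x_0)+h''(x_0)$.

In every case, $p=P/m$ satisfies $c_-e^{-|y-s|}\le p'(y)\le c_+e^{-|y-s|}$,
with $c_-=1/(4e)$ and $c_+=3e/4$. For $y\le s$, integration gives the same
bounds for $p(y)$, as well as $c_-\le1-p(y)\le1$. For $y\ge s$, the roles of
$p$ and $1-p$ are exchanged. Hence $\theta=\log\{p/(1-p)\}$ satisfies
$c_-/c_+\le\theta'\le c_+/c_-^2$, and both bounds lie in $[1/250,250]$.
Finally, $|\theta(s)|\le\log(4e)<3$, which locates the center.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
On the interval $2a_iI_i$, define $h_i$ by
\[
 h_i(2a_iy)=\ell_i(y)+\frac{\varepsilon}{2nw_i^2}(y-\min I_i)^2.
\]
By condition (i) and $a_iw_i\ge2$, Lemma~\ref{lem:decomp} applies to $h_i$.
The sum in that lemma is a convex function on all of $\R$; denote its value at
$2a_iy$ by $\tilde\ell_i(y)$. Let $\tilde\pi$ be the posterior with the terms
$\tilde\ell_i$. It has the form \eqref{eq:U}, with $\order(a_iw_i)$ copies of
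the row $2a_ib_i$. The number of terms and the constant $G$ are
$N^{\order(1)}$.

We next compare $\tilde\pi$ with $\pi$. Let $\mathcal E_0$ be the event in
(ii), and let $\mathcal E_1$ be the event that $y_i\in I_i$ for all $i$. Put
$\lambda=\max_ia_i\rho_i$. On $\mathcal E_1$, the ratio $\tilde\pi/\pi$ varies
by a factor of at most $e^{\varepsilon/2}$. By (ii),
\[
 \frac{\tilde\pi(\mathcal E_1\setminus\mathcal E_0)}{\tilde\pi(\mathcal E_0)}
 \le\frac{2\varepsilon}{(1+\lambda)^2}.
\]
The function $\chi=\min\{1,\min_ia_i\operatorname{dist}(y_i,\R\setminus I_i)\}$
is $\lambda$-Lipschitz in $\eta$. It equals one on $\mathcal E_0$ and zero off
$\mathcal E_1$. By (F1),
\[
 \tilde\pi(\mathcal E_0)\,\tilde\pi(\mathcal E_1^c)\le\var_{\tilde\pi}\chi
 \le\lambda^2\,\tilde\pi(\mathcal E_1\setminus\mathcal E_0),
\]
so $\tilde\pi(\mathcal E_1^c)\le2\varepsilon$. Also
$\pi(\mathcal E_1^c)\le\varepsilon$, and the two laws conditioned on
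$\mathcal E_1$ differ by at most $\varepsilon/2$ in total variation. Thus
$\pi$ and $\tilde\pi$ differ by at most $4\varepsilon$.

Under $\tilde\pi$, the variable $y_i$ has variance at most $\rho_i^2$ and lies
in $I_i$ with probability at least $4/5$. Its mean is therefore within
$2\rho_i$ of $I_i$. So the mean of $2a_iy_i$ is within $2a_i(w_i+2\rho_i)+3K$
of the center of each of its terms. Apply Theorem~\ref{thm:contraction} with a
large constant multiple of $L$, and with speed limits of order
$La_i(w_i+\rho_i)$ chosen so that $Q\le2$. After $\order(L)$ rounds, the KL
divergence from $\tilde\pi$ is at most $\varepsilon^2$. Pinsker's inequality
and Proposition~\ref{prop:cost} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nugget}]
By scaling, let $\sigma_0=1$. Fix $y$, and let $X$ have density proportional
to $\exp\{-\ell_0(x)-(x-y)^2/2\}$. Then $\ell''(y)=1-\var X$ and
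$\ell'''(y)=-E(X-EX)^3$. By Caffarelli (2000), a law with such a density is
the image of $\normal(0,1)$ under a nondecreasing 1-Lipschitz map. So we may
write $X-EX=Z-\psi(Z)$, where $E\psi=0$ and $0\le\psi'\le1$. In particular,
$|\psi(Z)|\le1+|Z|$.

Integration by parts gives $E(Z\psi)=E\psi'$, and (F1) gives
$E\psi^2\le E\psi'$. Hence
$\ell''(y)=2E\psi'-E\psi^2\ge E\psi'\ge0$. Let $\Phi$ be the normal
distribution function, and let $Z'$ be an independent copy of $Z$. Since
$\Phi(1-\Phi)\le C\Phi'$,
\[
 E|\psi|\le E|\psi(Z)-\psi(Z')|=2\int\Phi(1-\Phi)\psi'\le2CE\psi'
 \le2C\ell''(y).
\]
Finally, $|\ell'''(y)|=|E\{(Z-\psi)^3-Z^3\}|\le7E\{|\psi|(1+|Z|)^2\}$. The
event $|Z|\le2\sqrt J$ contributes $\order(J\ell''(y))$ to this bound, and its
complement contributes $\order(e^{-J})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basis}]
After dividing the coordinates by the range,
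\[
 C_0(s,s')=\frac{\sigma^2}{\Gamma(\nu)}\int_\R
 \exp\big\{\nu x-e^x-\|s-s'\|^2e^{-x}/4\big\}\,dx.
\]
The integrand is analytic and decays uniformly in the strip
$|\operatorname{Im}x|<1$. On each horizontal line in the strip, its absolute
integral is at most $\Gamma(\nu)(\cos1)^{-\nu}$. For such a function, the
error of the trapezoidal rule with step $1/J$ is at most this bound times
$2/(e^{2\pi J}-1)$ (Trefethen and Weideman, 2014, Theorem 5.1). Nodes outside
$[-J/\nu,J]$ contribute $\order(e^{-J})$. Hence, with uniform error
$\order(\sigma^2e^{-J})$, the function $C_0$ is a sum of $\order(J^2)$ terms
$\alpha_m^2\exp\{-\|s-s'\|^2/(4h_m)\}$, where
\[
 h_m=e^{m/J},\qquad
 \alpha_m^2=\frac{\sigma^2h_m^\nu e^{-h_m}}{J\,\Gamma(\nu)},\qquad
 \sum_m\alpha_m^2=\order(\sigma^2).
\]
For each knot $q\in(h_m/J)^{1/2}\mathbb Z^d$, define
\[
 b_{m,q}(s)=\alpha_m(\pi J)^{-d/4}\exp\{-\|s-q\|^2/(2h_m)\}\,
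 \mathbf 1\{\|s-q\|^2\le2Jh_m\}.
\]
At each resolution, $\order(J^d)$ of these functions are nonzero at $s$.
Without the indicators, and with $\bar s=(s+s')/2$,
\[
 \sum_qb_{m,q}(s)b_{m,q}(s')=\alpha_m^2e^{-\|s-s'\|^2/(4h_m)}\cdot
 (\pi J)^{-d/2}\sum_qe^{-\|q-\bar s\|^2/h_m}.
\]
By Poisson summation, the factor after the dot is $1+\order(e^{-\pi^2J})$.
Each term removed by the indicators has one exponential factor below $e^{-J}$,
and the other factor sums to $\order(J^{d/2})$ over $q$. The indicators
therefore change the sum by $\order(\alpha_m^2e^{-J})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matern}]
Let $\Sigma$ be the exact covariance matrix of $y$. The rows of $\Sigma^{1/2}$
have norm $\sigma$. Apply the first two paragraphs of the proof of
Theorem~\ref{thm:general} with this design; the construction of the
$\tilde\ell_i$ does not use the design. Replacing $\ell_i$ by $\tilde\ell_i$
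changes the posterior by at most $4\varepsilon$ in total variation, and the
new posterior means are within $2\sigma$ of the windows. The gradient and
Hessian of $W(y)=\sum_i\tilde\ell_i(y_i)$ are bounded by $N^{\order(1)}$.

Let $B$ have rows $b(s_i)^\top$ from Proposition~\ref{prop:basis}, keeping
only its nonzero columns. Put $S_1=\Sigma^{1/2}$ and $S_2=(BB^\top)^{1/2}$.
For the operator norm (Bhatia, 1997, Theorem X.1.1),
\[
 \|S_1-S_2\|\le\|\Sigma-BB^\top\|^{1/2}\le N^{\order(1)}e^{-J/2}.
\]
Let $\pi_k\propto e^{-U_k}$ on $\R^n$, where $U_k(x)=\|x\|^2/2+W(S_kx)$. The
surrogate posteriors of $y$ under the two priors are the laws of $S_kx$ with
$x\sim\pi_k$. The identity $E_{\pi_k}(x^\top\nabla U_k)=n$ gives
$E_{\pi_k}\|x\|^2\le N^{\order(1)}$. Moreover,
\[
 \|\nabla U_1(x)-\nabla U_2(x)\|\le N^{\order(1)}e^{-J/2}(1+\|x\|).
\]
By (F1), $W_2(\pi_1,\pi_2)\le N^{\order(1)}e^{-J/2}$. A bound of the same form
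follows for the two laws of $y$. Take $J$ to be a large constant multiple of
$L$, so that this bound is at most $\varepsilon^2/N$. The two laws can then be
coupled to within $\varepsilon$ with probability at least $1-\varepsilon$, and
their means of $2a_iy_i$ differ by at most one.

The last paragraph of the proof of Theorem~\ref{thm:general} now applies to
$B$, whose rows have norm at most $2\sigma$ and $\order(L^{d+2})$ nonzero
entries. It gives a draw $\eta$ with total variation error at most
$\varepsilon$, at the stated cost. We return $\hat y=B\eta$. Building $B$,
including sorting its column indices, costs $\order(nL^{d+3})$. The three
error probabilities sum to $6\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:model}]
Constants may now depend on $\sigma$ and $\sigma_0$. Let
$x=C\log(n/(\varepsilon\delta))$ for a large $C$, and let
$I_i=[-\sigma\sqrt{2x}-1,\,\sigma\sqrt{2x}+1]$. In case (a), take $a_i=1$. In
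case (c), Proposition~\ref{prop:nugget} gives condition (i) with
$1\le a_i=\order(x)$. In case (b), lower the right end of $I_i$ to
$1+\log\max(2z_i,8x)$ if this is smaller, and take $a_i^2=e\max(2z_i,8x)$.

A Poisson variable with mean at least $8x$ falls below half its mean with
probability at most $e^{-x}$. Thus, in all three cases, the event in (ii)
fails with probability at most $3ne^{-x}$ under the joint law of the process
and the data. By Markov's inequality, its posterior failure probability is at
most $6ne^{-x}/\delta$, except on data of probability $\delta/2$.

In case (b), $Ez_i=e^{\sigma^2/2}$. In case (c), $-\sigma_0\ell_i'(y_i)$ is a
conditional mean of the standardized nugget, so its second moment is at most
one, and $\ell_i'$ is $\sigma_0^{-2}$-Lipschitz. Hence, outside further data
of probability $\delta/2$, both $N$ and $\max_ia_i$ are bounded by a fixed
polynomial in $nx/\delta$. For large $C$, condition (ii) follows and
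$L=\order(x)$. Theorem~\ref{thm:matern} gives the stated cost.
\end{proof}

\section*{References}
\footnotesize
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Allen-Zhu, Z., Qu, Z., Richt\'arik, P., and Yuan, Y. (2016). Even faster
accelerated coordinate descent using non-uniform sampling. In
\emph{International Conference on Machine Learning}.
\item Altmeyer, R. (2022). Polynomial time guarantees for sampling based
posterior inference in high-dimensional generalised linear models.
\emph{arXiv:2208.13296}.
\item Ascolani, F., Lavenant, H., and Zanella, G. (2024). Entropy contraction
of the Gibbs sampler under log-concavity. \emph{arXiv:2410.00858}.
\item Ascolani, F. and Zanella, G. (2025). Mixing times of data-augmentation
Gibbs samplers for high-dimensional probit regression. \emph{arXiv:2505.14343}.
\item Bakry, D., Gentil, I., and Ledoux, M. (2014). \emph{Analysis and
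Geometry of Markov Diffusion Operators}. Springer.
\item Bhatia, R. (1997). \emph{Matrix Analysis}. Springer.
\item Bierkens, J., Fearnhead, P., and Roberts, G. (2019). The Zig-Zag process
and super-efficient sampling for Bayesian analysis of big data. \emph{Annals
of Statistics}, 47:1288--1320.
\item Bou-Rabee, N. and Sanz-Serna, J.~M. (2017). Randomized Hamiltonian Monte
Carlo. \emph{Annals of Applied Probability}, 27:2159--2194.
\item Bouchard-C\^ot\'e, A., Vollmer, S.~J., and Doucet, A. (2018). The bouncy
particle sampler: A nonreversible rejection-free Markov chain Monte Carlo
method. \emph{Journal of the American Statistical Association}, 113:855--867.
\item Caffarelli, L.~A. (2000). Monotonicity properties of optimal
transportation and the FKG and related inequalities. \emph{Communications in
Mathematical Physics}, 214:547--563.
\item Cao, J. and Katzfuss, M. (2024). Scalable sampling of truncated
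multivariate normals using sequential nearest-neighbor approximation.
\emph{arXiv:2406.17307}.
\item Chak, M. and Zanella, G. (2025). Complexity of Markov chain Monte Carlo
for generalized linear models. \emph{arXiv:2512.12748}.
\item Chen, F., Chewi, S., Lu, J., and Zhang, M.~S. (2026). High-accuracy
simulation of Picard HMC, part I: Gaussian cloud correction.
\emph{arXiv:2609.38710}.
\item Diggle, P.~J., Tawn, J.~A., and Moyeed, R.~A. (1998). Model-based
geostatistics. \emph{Journal of the Royal Statistical Society, Series C},
47:299--350.
\item Higdon, D. (1998). A process-convolution approach to modelling
temperatures in the North Atlantic Ocean. \emph{Environmental and Ecological
Statistics}, 5:173--190.
\item Katzfuss, M. (2017). A multi-resolution approximation for massive
spatial datasets. \emph{Journal of the American Statistical Association},
112:201--214.
\item Katzfuss, M. and Gong, W. (2020). A class of multi-resolution
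approximations for large spatial datasets. \emph{Statistica Sinica},
30:2203--2226. \emph{arXiv:1710.08976}.
\item Kazashi, Y., M\"uller, E.~H., and Scheichl, R. (2024). Multigrid Monte
Carlo revisited: Theory and Bayesian inference. \emph{arXiv:2407.12149}.
\item Lu, J. (2026). A sharp hypocoercive entropy decay estimate for
underdamped Langevin dynamics. Preprint.
\item McCann, R.~J. (1997). A convexity principle for interacting gases.
\emph{Advances in Mathematics}, 128:153--179.
\item Monmarch\'e, P. and Wang, L. (2026). On the entropic convergence for
piecewise deterministic samplers: Speedup and obstruction. Preprint.
\item Nickl, R. and Wang, S. (2024). On polynomial-time computation of
high-dimensional posterior measures by Langevin-type algorithms. \emph{Journal
of the European Mathematical Society}, 26:1031--1112.
\item OpenAI (2026). Subpolynomial query complexity for well-conditioned
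log-concave sampling. Preprint, github.com/openai/math.
\item Rue, H., Martino, S., and Chopin, N. (2009). Approximate Bayesian
inference for latent Gaussian models by using integrated nested Laplace
approximations. \emph{Journal of the Royal Statistical Society, Series B},
71:319--392.
\item Sch\"afer, F., Katzfuss, M., and Owhadi, H. (2021). Sparse Cholesky
factorization by Kullback--Leibler minimization. \emph{SIAM Journal on
Scientific Computing}, 43:A2019--A2046.
\item Shalev-Shwartz, S. and Zhang, T. (2013). Stochastic dual coordinate
ascent methods for regularized loss minimization. \emph{Journal of Machine
Learning Research}, 14:567--599.
\item Trefethen, L.~N. and Weideman, J.~A.~C. (2014). The exponentially
convergent trapezoidal rule. \emph{SIAM Review}, 56:385--458.
\item Villani, C. (2003). \emph{Topics in Optimal Transportation}. American
Mathematical Society.
\item Wiemann, P.~F.~V. and Katzfuss, M. (2026). Scalable sparse
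autoregressive variational inference for non-Gaussian spatial fields.
\emph{arXiv:2610.13656}.
\item Zilber, D. and Katzfuss, M. (2021). Vecchia--Laplace approximations of
generalized Gaussian processes for big non-Gaussian spatial data.
\emph{Computational Statistics \& Data Analysis}, 153:107081.
\end{list}

\end{document}
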